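\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\mc{\mathcal}
\def\dbar{\bar{d}}

\begin{document}

\title{The Worst Case Cover Time of the\\ Coalescing-Branching Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a coalescing-branching random walk, each particle is replaced by offspring at two randomly chosen neighbouring vertices, and particles that meet are merged. We prove the conjecture that this process covers every connected graph on $n$ vertices in expected time $\mc{O}(n\log n)$. This order is attained by the star. It improves on the bound $\mc{O}(n^2\log n)$ of Cooper, Radzik and Rivera.

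The walk is the genealogy of a population in which each vertex adopts the best fitness among a few sampled neighbours. We construct a concave functional of that population which is never larger than $\mc{O}(n\log n)$, and which drifts upwards at a rate bounded away from zero until the fitter type has taken over.
\end{abstract}

\section{Introduction}

The simple random walk on a finite connected graph consists of one particle, which moves at each step to a uniformly chosen neighbour of its current vertex. Its cover time is the number of steps needed to visit every vertex. As a way of spreading a message through a network it is cheap, since a vertex acts only when the message has just reached it. It can also be slow: among graphs with $n$ vertices, the largest expected cover time has order $n^3$, see \cite{Feige1995}.

At the other extreme lies the push protocol, in which every vertex that has ever received the message passes it to a random neighbour at every later step. \cite{FeigeEtAl1990} showed that this informs any connected graph in time $\mc{O}(n\log n)$. The price is that vertices never stop transmitting.

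An intermediate process was introduced by \cite{DuttaEtAl2015}, under the name of coalescing-branching random walk, or cobra walk. At each step, each occupied vertex sends particles to two independently chosen neighbours. The vertices that receive at least one particle form the new occupied set. Thus the number of particles can grow, but a vertex falls silent as soon as it stops receiving. \citeauthor{DuttaEtAl2015} proved that the cover time is $\mc{O}(n\log n)$ on trees, and on the star it has exactly this order.

It has been conjectured that no graph is asymptotically worse than the star, that is, that the cobra walk covers \textit{every} connected graph in expected time $\mc{O}(n\log n)$; see the discussions in \cite{MitzenmacherEtAl2018} and \cite{CooperEtAl2017}. The first of these papers obtained the bound $\mc{O}(n^{11/4}\log n)$. The second obtained
\begin{equation}\label{eq:crr}
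\mc{O}\big(|E|+\Delta^2\log n\big),
\end{equation}
where $|E|$ is the number of edges and $\Delta$ is the maximal degree. In terms of $n$ alone this is $\mc{O}(n^2\log n)$, which is the best general bound that we know of.

\medskip

We prove the conjecture. More precisely, we show that the expected cover time is
\begin{equation}\label{eq:ours}
\mc{O}\big(n\log(2\dbar)+\Delta\log n\big),
\end{equation}
where $\dbar=2|E|/n$ is the average degree. Both terms improve on their counterparts in \eqref{eq:crr}. The result allows a random number $R\geq1$ of offspring, provided only that $\P[R\geq2]>0$.

Our starting point is the idea behind the analysis, by \cite{FreemanJordan2018}, of preferential attachment with choice by fitness. If each individual samples $R$ potential parents and inherits the largest of their fitnesses, then its own fitness is a maximum over its potential ancestors, and these ancestors branch and coalesce as time runs backwards. \citeauthor{FreemanJordan2018} use the ancestors to understand the population. We use the same identity in the other direction. When potential parents are sampled among the neighbours in a fixed graph, the potential ancestors form a cobra walk, and its hitting times are bounded by the time that a fit type needs to take over the population. In this setting the duality is due to \cite{CooperEtAl2016}, and it also underlies \eqref{eq:crr}.

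The new ingredient is a way of measuring the progress of the fit type. We attach to each vertex a concave function of the proportion of its neighbours that are fit. These functions vary from vertex to vertex, and are obtained from a fixed point equation on the graph.

\subsection{Cover times with branching and coalescence}
\label{sec:background}

Much is known for graphs that expand well. \cite{CooperEtAl2016} showed that regular expanders are covered in time $\mc{O}(\log n)$, and \cite{BerenbrinkEtAl2018} gave tight bounds for regular graphs in terms of conductance. Such estimates deteriorate in the presence of bottlenecks, and conductance may be as small as order $n^{-2}$.

Two methods have been applied to general graphs. \cite{MitzenmacherEtAl2018} follow a single line of descent within the cobra walk, and compare it with a biased random walk. A particle that may choose between two sampled neighbours was later studied in its own right by \cite{GeorgakopoulosEtAl2022}. No argument that follows just one particle can prove the conjecture. On a complete graph with one pendant vertex, such a particle needs order $n^2$ steps to reach the pendant vertex, however it makes its choices.

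\cite{CooperEtAl2017} instead work with the dual population, and track the sum of the degrees of the fit vertices. This quantity has an upward drift and cannot exceed $2|E|$, which accounts for the first term of \eqref{eq:crr}. To see what is lost, take two complete graphs on $n/2$ vertices, joined by one edge, and suppose that exactly one of them is fit. The degree sum then has drift of order $1$, and must still increase by order $n^2$. Yet one expects the fit type to cross the bridge within order $n$ steps, and then to spread very quickly. The first few fit vertices in a dense region should therefore count for much more than later ones. This is the reason for using concave functions.

\subsection{Natural selection on graphs}
\label{sec:popgen}

The dual population is a Wright-Fisher model with selection and with one individual at each vertex. Its genealogy is an ancestral selection graph, in the sense of \cite{KroneNeuhauser1997}. Our results therefore also bound the duration of a selective sweep on an arbitrary graph, as we explain in Section \ref{sec:extension}.

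A similar question has been studied for the Moran process of \cite{LiebermanEtAl2005}, in which one individual at a time reproduces onto a neighbour. \cite{DiazEtAl2014} bounded its absorption time using a linear potential. \cite{GoldbergEtAl2020} improved this to an almost optimal bound, by analysing the sets at which the potential has small drift. The obstacle that they met resembles the one above, but their process has different dynamics and we do not use their method.

\section{Results on the coalescing-branching random walk}
\label{sec:results}

Throughout, $G=(V,E)$ is a connected graph with $n\geq2$ vertices, without loops or multiple edges. We write $y\sim z$ if $y$ and $z$ are adjacent, $d(z)$ for the degree of $z$, $\Delta$ for the maximal degree and $\dbar\geq1$ for the average degree. Let $R$ be a random variable with values in $\{1,2,\ldots\}$, and assume that
$$\rho=\P[R\geq2]>0.$$
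A \textit{sample at} $z$ is the random set obtained by taking a copy of $R$ and then drawing that many neighbours of $z$, uniformly and with replacement. Distinct samples are always independent.

\begin{defn}\label{def:walk}
The cobra walk started from $u\in V$ is the following sequence of sets $(C_t)_{t\geq0}$.
\begin{enumerate}
\item Initially, $C_0=\{u\}$.
\item Given $C_t$, take a new sample at each $z\in C_t$, and let $C_{t+1}$ be the union of these samples.
\end{enumerate}
Its hitting times are $H(u,v)=\inf\{t\geq0: v\in C_t\}$ and its cover time is $\operatorname{cov}(u)=\max_{v\in V}H(u,v)$.
\end{defn}

The process described in the introduction is the case $R=2$. Here is our main result.

\begin{theorem}\label{thm:cover}
There is a constant $K<\infty$, depending only on $\rho$, such that for every $G$ and all $u,v\in V$,
$$\E[H(u,v)]\leq Kn\log(2\dbar),\qquad \E[\operatorname{cov}(u)]\leq K\big(n\log(2\dbar)+\Delta\log n\big).$$
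Moreover, for all $\alpha\geq0$,
$$\P\big[\operatorname{cov}(u)>K\big(n\log(2\dbar)+\Delta(\log n+\alpha)\big)\big]\leq2e^{-\alpha}.$$
\end{theorem}

\begin{cor}\label{cor:worst}
Suppose that $\E[R]<\infty$. Then the maximum of $\E[\operatorname{cov}(u)]$, over all connected graphs with $n$ vertices and all starting points $u$, is bounded above and below by constant multiples of $n\log n$.
\end{cor}

We will deduce Theorem \ref{thm:cover} from a statement about a population with two fitness values, in which one vertex $v$ is held at the higher value.

\begin{defn}\label{def:choice}
The choice process with source $v\in V$ is the following sequence of sets $(A_t)_{t\geq0}$.
\begin{enumerate}
\item Initially, $A_0=\{v\}$.
\item For $t\geq1$ and $z\in V$, let $\mc{P}_{z,t}$ be a new sample at $z$. Set
$$A_t=\{v\}\cup\{z\in V:\mc{P}_{z,t}\cap A_{t-1}\neq\emptyset\}.$$
\end{enumerate}
We write $T(v)=\inf\{t\geq0:A_t=V\}$.
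\end{defn}

We regard $A_t$ as the set of fit vertices in generation $t$, and $\mc{P}_{z,t}$ as the potential parents of $z$. \cite{CooperEtAl2016} call this process biased infection with a persistent source.

\begin{theorem}\label{thm:takeover}
There is a constant $K_0<\infty$, depending only on $\rho$, such that for every $G$, every $v\in V$ and all $\alpha\geq0$,
$$\P\big[T(v)>K_0\big(n\log(2\dbar)+\Delta\alpha\big)\big]\leq2e^{-\alpha}.$$
\end{theorem}

The two processes are connected in Section \ref{sec:duality}, and Section \ref{sec:outline} explains the ideas of the argument. Theorem \ref{thm:cover} and its corollary are proved in Section \ref{sec:cover}, and Theorem \ref{thm:takeover} in Section \ref{sec:takeover}. Section \ref{sec:extension} treats populations with no source and with many fitness values.

\subsection{Genealogy and duality}
\label{sec:duality}

Fix $u\in V$ and an integer $t\geq0$. Within the choice process, trace the potential ancestors of $u$ backwards from generation $t$, by setting
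$$W_0=\{u\},\qquad W_{j+1}=\bigcup_{z\in W_j}\mc{P}_{z,t-j}\quad\text{for }0\leq j<t.$$
The vertex $u$ is fit precisely when one of these ancestors is located at the source. This gives the duality of \cite{CooperEtAl2016}, whose short proof we include.

\begin{lemma}\label{lem:duality}
Let $(A_t)$ have source $v$. Then $\P[H(u,v)>t]=\P[u\notin A_t]\leq\P[T(v)>t]$.
\end{lemma}

\begin{proof}
The samples used to pass from $W_j$ to $W_{j+1}$ are independent of $W_0,\ldots,W_j$. Hence $(W_j)_{j\leq t}$ has the law of $(C_j)_{j\leq t}$. By Definition \ref{def:choice}, for $j<t$ the set $W_j$ meets $A_{t-j}$ if and only if $v\in W_j$ or $W_{j+1}$ meets $A_{t-j-1}$. Also, $W_t$ meets $A_0$ if and only if $v\in W_t$. So $u\in A_t$ if and only if $v\in W_0\cup\ldots\cup W_t$, which proves the equality. The inequality holds because samples are non-empty, which makes $V$ an absorbing state.
\end{proof}

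\subsection{Outline of proofs}
\label{sec:outline}

This section is informal, and is not relied upon later. For $A\subseteq V$, let $p_A(z)$ be the proportion of the neighbours of $z$ that lie in $A$. We look for a potential of the form
$$\sum_{z\in V}d(z)\,\Theta_z(p_A(z)),$$
with each $\Theta_z$ increasing and concave. One generation acts on $p_A$ in three stages. Selection raises each $p_A(z)$ to the probability that $z$ becomes fit. Sampling replaces this probability by a random value in $\{0,1\}$. Finally, these values are averaged over neighbourhoods.

On a $d$-regular graph one may try $\Theta_z(p)=\frac1d\log(1+\frac{dp}{m})$, where $m$ is a large constant. Selection then earns at least order $1-p_A(z)$ at every vertex $z$ that has a fit neighbour. Sampling costs only a small part of these earnings, because changing the type of a single neighbour hardly alters the slope of $\Theta_z$. Averaging costs nothing, by Jensen's inequality. The potential is at most $n\log(1+d)$, as we would wish.

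On a general graph, $\Theta_z$ must depend on $z$. Where the degree is small it has to be almost linear, or else sampling is too costly. Where degrees are large it has to level off early, or else the potential is too big. Averaging can now decrease the potential, and this is the main difficulty.

To see how to overcome it, think of the genealogy. A concave function of $p_A(y)$ that rises from $0$ to $1$, with initial slope $k$, resembles the probability that a group of $k$ lineages scattered around $y$ meets $A$. The potential is then a weighted collection of such groups, and we need this collection to reproduce itself after one step. We let each vertex launch groups of size one, with total weight $\mc{O}(n)$ per step. They move as random walks and grow geometrically. Left alone, their weight would accumulate in the dense parts of the graph. However, a large group can be steered, since it has members at many different neighbours. In analytic terms, steering is Jensen's inequality for the jointly concave function $(p,a)\mapsto\min\{3p,a\}$. Once groups are large enough, we steer them so that equal weights cross each edge in the two directions. Growing to this size takes $\mc{O}(\log n)$ steps, so the total weight in circulation is $\mc{O}(n\log n)$.

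\begin{remark}
The weight crossing an edge $yz$ will be $f(y)+f(z)-f(y)f(z)$, for a function $f\geq1/d$. This is reminiscent of the edge weights $1/\min\{d(y),d(z)\}$, which have total mass $\mc{O}(n)$ and which were shown by \cite{DavidFeige2018} to give a random walk with cover time $\mc{O}(n^2)$. In our case the transition probabilities are given, and any change of weights has to be paid for by branching.
\end{remark}

\section{Proof of Theorem \ref{thm:cover}}
\label{sec:cover}

\begin{proof}[Proof of Theorem \ref{thm:cover}, subject to Theorem \ref{thm:takeover}]
By Lemma \ref{lem:duality}, for all $\alpha\geq0$,
$$\P\big[H(u,v)>K_0\big(n\log(2\dbar)+\Delta\alpha\big)\big]\leq2e^{-\alpha}.$$
Replacing $\alpha$ by $\log n+\alpha$ and summing over $v$ gives the tail bound for $\operatorname{cov}(u)$. Integrating these two bounds in $\alpha$, we obtain
$$\E[H(u,v)]\leq K_0\big(n\log(2\dbar)+2\Delta\big),\qquad
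\E[\operatorname{cov}(u)]\leq K_0\big(n\log(2\dbar)+\Delta\log n+2\Delta\big).$$
Since $2\Delta\leq2n\leq3n\log(2\dbar)$, we may take $K=4K_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:worst}]
The upper bound holds because $\dbar\leq\Delta<n$. For the lower bound, start the walk at the centre $u$ of a star. Let $\nu$ be the number of samples taken at $u$ until all $n-1$ leaves have been drawn. At most one such sample is taken per step, so $\nu\leq\operatorname{cov}(u)$. By Wald's identity and the coupon collector formula,
$$\E[\nu]\,\E[R]\geq(n-1)\sum_{j=1}^{n-1}\frac1j\geq(n-1)\log n,$$
which gives the lower bound.
\end{proof}

\begin{remark}
For graphs of bounded average degree, \eqref{eq:ours} reads $\mc{O}(n+\Delta\log n)$. If $\E[R]<\infty$, this is optimal for every $2\leq\Delta<n$. Indeed, attach to a vertex $u$ a total of $\Delta-1$ leaves and a path of $n-\Delta$ vertices. Then $\E[\operatorname{cov}(u)]$ is at least $n-\Delta$ and, as above, at least $\Delta\log\Delta/\E[R]$, whilst $\Delta\log n\leq\Delta\log\Delta+n$. We do not know whether the factor $\log(2\dbar)$ can be removed in general.
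\end{remark}

\section{Proof of Theorem \ref{thm:takeover}}
\label{sec:takeover}

For $g:V\to\R$ and $A\subseteq V$ we write
$$Pg(z)=\frac1{d(z)}\sum_{y\sim z}g(y),\qquad p_A=P\1_A,\qquad N(A)=\{z\in V:p_A(z)>0\}.$$
For $g\geq0$ we set $\|g\|=\sum_zd(z)g(z)$, so that $\|Pg\|=\|g\|$.

Selection will be expressed through the maps
$$\phi_k(p)=\frac{kp}{1+(k-1)p},\qquad p\in[0,1],\quad k\geq1,$$
which multiply the odds $p/(1-p)$ by $k$. We say that $h:[0,1]\to\R$ is \textit{$\ell$-regular} if it is continuously differentiable and
$$0\leq h'(q)\leq h'(p)\leq e^{\ell(q-p)}h'(q)\qquad\text{whenever }p\leq q.$$
Such functions are non-decreasing and concave. A non-negative linear combination of $\ell$-regular functions is $\ell$-regular. The following facts are checked in Appendix \ref{app:phi}.

\begin{lemma}\label{lem:phi}
Let $k,l\geq1$ and $p\in[0,1]$. Then $\phi_k\circ\phi_l=\phi_{kl}$, and:
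\begin{enumerate}
\item $p\leq\phi_k(p)\leq p+(k-1)p(1-p)$ and $1-\phi_k(p)\geq(1-p)/k$;
\item $1/k\leq\phi_k'(p)\leq k$, and $\phi_k$ is $2(k-1)$-regular;
\item $\phi_k(p)\geq\frac12p+\frac12\min\{1,(k-1)p\}$;
\item if $kp\leq2$ then $\phi_k(p)\geq kp/3$ and $\phi_k'(p)\geq k/9$;
\item $\phi_k(p)-p\,\phi_k'(p)=(1-1/k)\,\phi_k(p)^2$;
\item if $k\leq l$ then $\phi_l(p)-\phi_k(p)\geq\frac{l-k}{kl}\,p(1-p)$.
\end{enumerate}
\end{lemma}

For the rest of the paper we fix
\begin{equation}\label{eq:constants}
\kappa=(1+\rho)^{1/6},\qquad m=\frac{12\kappa}{\log\kappa},\qquad \gamma=\frac{\kappa-1}{56},\qquad \theta=\frac{\log\kappa}{9\kappa\Delta},
\end{equation}
and we write $\psi_s=\phi_{\kappa^s}$ for $s=0,1,2,\ldots$. Thus $1<\kappa^2\leq2$ and $m\geq12$. Also, $\psi_0$ is the identity, $\psi_s\circ\psi_t=\psi_{s+t}$ and $\psi_6=\phi_{1+\rho}$.

Given the past and $A_t=A$, the vertices join $A_{t+1}$ independently. The source does so with probability one. Any other vertex $z$, with $p=p_A(z)$, does so with probability
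\begin{equation}\label{eq:selection}
1-\E\big[(1-p)^R\big]\geq p+\rho p(1-p)\geq\psi_6(p),
\end{equation}
by part 1 of Lemma \ref{lem:phi}.

\subsection{Reduction to two propositions}

We first identify the sets at which our potential will have a definite drift.

\begin{defn}\label{def:active}
A set $A\subseteq V$ is \textit{active} if at least one of the following holds.
\begin{itemize}
\item[(A1)] $\sum_{z\in N(A)}(1-p_A(z))\geq\frac14$.
\item[(A2)] There is a vertex $z_0\notin N(A)$ such that at least half of the neighbours $y$ of $z_0$ satisfy $Pp_A(y)\geq\frac12$.
\end{itemize}
\end{defn}

The first proposition says that active sets occur frequently until the fit type has taken over. The second will show that they cannot occur many times.

\begin{prop}\label{prop:active}
For every $t\geq0$, conditionally on $A_0,\ldots,A_t$, with probability at least $\frac14$ one of the sets $A_t,A_{t+1},A_{t+2},A_{t+3}$ is active or is equal to $V$.
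\end{prop}

\begin{prop}\label{prop:potential}
There is a constant $K_1$, depending only on $\rho$, and a function $\Phi:[0,1]^V\to[0,K_1n\log(2\dbar)]$ with the following property. Let $A\subseteq V$, and let $A'$ be a random set that contains each $z\in V$ independently, with probability at least $\psi_6(p_A(z))$. Then
$$\E\big[e^{-\theta\Phi(\1_{A'})}\big]\leq\exp\big(-\theta\Phi(\1_A)-\theta\gamma\1_{\{A\text{ is active}\}}\big).$$
\end{prop}

Proposition \ref{prop:active} is proved in Section \ref{sec:active}. The proof of Proposition \ref{prop:potential} occupies Sections \ref{sec:weights} to \ref{sec:drift}.

\begin{proof}[Proof of Theorem \ref{thm:takeover}, subject to Propositions \ref{prop:active} and \ref{prop:potential}]
Write $\Phi^*=K_1n\log(2\dbar)$, and let $Q_t$ be the number of times $s<t$ at which $A_s$ is active. By \eqref{eq:selection} and Proposition \ref{prop:potential}, the process $\exp(\theta\gamma Q_t-\theta\Phi(\1_{A_t}))$ is a supermartingale. Its initial value is at most $1$, so monotone convergence gives $\E[e^{\theta\gamma Q_\infty}]\leq e^{\theta\Phi^*}$. By Markov's inequality,
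\begin{equation}\label{eq:few_active}
\P\big[\gamma Q_\infty>\Phi^*+\alpha/\theta\big]\leq e^{-\alpha}.
\end{equation}

Set $J=\lceil8(\Phi^*+\alpha/\theta)/\gamma+32\alpha\rceil$. For $0\leq j<J$, let $\xi_j$ be the indicator that one of $A_{4j},\ldots,A_{4j+3}$ is active or equal to $V$. By Proposition \ref{prop:active}, $\sum_j\xi_j$ stochastically dominates a binomial variable with parameters $J$ and $\frac14$. Hoeffding's inequality gives
\begin{equation}\label{eq:many_active}
\P\Big[\sum_{j<J}\xi_j\leq J/8\Big]\leq e^{-J/32}\leq e^{-\alpha}.
\end{equation}
On the event $\{T(v)\geq4J\}$ we have $\sum_j\xi_j\leq Q_\infty$, so one of the events in \eqref{eq:few_active} and \eqref{eq:many_active} occurs. Hence $\P[T(v)\geq4J]\leq2e^{-\alpha}$. By \eqref{eq:constants}, and since $n\log(2\dbar)\geq1$, we have $4J\leq K_0(n\log(2\dbar)+\Delta\alpha)$ for a constant $K_0$ that depends only on $\rho$.
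\end{proof}

\subsection{The frequency of active sets}
\label{sec:active}

When (A1) fails, the choice process is likely to take the same step as a breadth first search. This reduces Proposition \ref{prop:active} to a deterministic statement.

\begin{proof}[Proof of Proposition \ref{prop:active}]
Condition on $A_0,\ldots,A_t$. Set $B_0=A_t$ and $B_{i+1}=N(B_i)\cup\{v\}$. If $A_{t+i}=B_i$ then $A_{t+i+1}\subseteq B_{i+1}$, and each $z\in N(B_i)$ is left out with probability at most $1-p_{B_i}(z)$. If, in addition, $B_i$ is not active, then a union bound shows that $A_{t+i+1}=B_{i+1}$ with probability at least $\frac34$. Since $(\frac34)^3>\frac14$, it suffices to prove that if none of $B_1,B_2,B_3$ is active then $B_2=V$.

Suppose that none of these three sets is active. We have $v\in B_0$, so for $i\geq1$ the set $B_i$ contains $v$ and all its neighbours. Hence $B_{i+1}=N(B_i)$ for $i\geq1$, and in particular $B_2\subseteq N(N(B_2))=B_4$. The failure of (A1) gives
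\begin{equation}\label{eq:three_quarters}
p_{B_i}(z)>\tfrac34\qquad\text{for all }z\in B_{i+1},\quad i=1,2,3.
\end{equation}

Suppose that there exists $z_0\in B_4\setminus B_2$. Then $z_0\notin N(B_1)$. By \eqref{eq:three_quarters} with $i=3$, more than half of the neighbours $y$ of $z_0$ lie in $B_3$. For each such $y$, using \eqref{eq:three_quarters} with $i=1$ and then with $i=2$,
$$Pp_{B_1}(y)\geq\tfrac34\,p_{B_2}(y)>\tfrac9{16}.$$
Thus $B_1$ satisfies (A2), which is a contradiction.

Therefore $B_4=B_2$, and so $N(B_2\cap B_3)\subseteq B_3\cap B_4=B_2\cap B_3$. The set $B_2\cap B_3$ contains $v$ and is closed under taking neighbours. Since $G$ is connected, it equals $V$.
\end{proof}

\subsection{The weights}
\label{sec:weights}

We now begin to construct $\Phi$. In the language of Section \ref{sec:outline}, $f_s(z)$ will be the weight of growing groups of age $s$ that leave $z$ along each of its edges. Given functions $f_0,f_1,\ldots$ on $V$, we write
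\begin{equation}\label{eq:fbcr}
f=\sum_{s\geq0}f_s,\qquad b=Pf,\qquad b^*=\max\Big\{b,\frac md\Big\},\qquad c=\sum_{s\geq1}f_s,\qquad r=b-c.
\end{equation}
In words, weight $b$ arrives per edge. Of this, $c$ continues to grow and $r$ is released.

\begin{lemma}\label{lem:weights}
There exist functions $f_s:V\to[0,1]$, only finitely many of which are non-zero, with the following properties.
\begin{itemize}
\item[\textup{(W1)}] For $s\geq1$ we have $f_s\leq Pf_{s-1}$. Equality holds at every vertex where $(\kappa^s-1)b^*\leq3$, and $f_s$ vanishes at every vertex where $(\kappa^s-1)b^*\geq6$. In particular $r\geq0$.
\item[\textup{(W2)}] $f_0=\min\{\frac r2+\frac md,\,1-c\}$. In particular $\frac1d\leq f\leq1$.
\item[\textup{(W3)}] $\|f\|\leq K_2n\log(2\dbar)$, where $K_2$ depends only on $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an integer $\tau$ with $\kappa^\tau\geq1+\Delta$, and a continuous $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,3]$ and $0$ on $[6,\infty)$. Let $\mc{K}$ be the set of non-negative arrays $(f_s(z):0\leq s\leq\tau,\ z\in V)$ for which $f\leq1$, with the convention that $f_s=0$ for $s>\tau$. This set is compact and convex. Given an element of $\mc{K}$, compute $b$ and $b^*$ from \eqref{eq:fbcr} and define
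$$\tilde f_s=\chi\big((\kappa^s-1)b^*\big)\,Pf_{s-1}\quad(1\leq s\leq\tau),\qquad
\tilde c=\sum_{s=1}^\tau\tilde f_s,\qquad
\tilde f_0=\min\Big\{\frac{b-\tilde c}2+\frac md,\ 1-\tilde c\Big\}.$$
We have $\tilde c\leq b\leq1$, so $(f_s)\mapsto(\tilde f_s)$ is a continuous map from $\mc{K}$ to itself. By Brouwer's theorem it has a fixed point.

This fixed point satisfies (W1) for $s\leq\tau$. It also does so for $s>\tau$, because then $(\kappa^s-1)b^*\geq\Delta\cdot m/\Delta\geq6$ at every vertex. The formula in (W2) holds by construction. It gives $f=\min\{c+\frac r2+\frac md,1\}$, which lies in $[\frac1d,1]$.

It remains to prove (W3). Since $P$ preserves $\|\cdot\|$, we have $\|r\|=\|f\|-\|c\|=\|f_0\|$. By (W2), $\|f_0\|\leq\frac12\|r\|+mn$, and so $\|f_0\|\leq2mn$. Then (W1) gives $\|f_s\|\leq2mn$ for all $s$. On the other hand, if $s\geq1$ and $f_s(z)>0$ then (W1) gives $f_s(z)\leq b^*(z)<6/(\kappa^s-1)$. Hence $\|f_s\|\leq6n\dbar/(\kappa^s-1)$. Let $s_0=\lceil\log(2\dbar)/\log\kappa\rceil$. For $s\geq s_0$ we have $\kappa^s-1\geq\kappa^s/2$, and therefore
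$$\|f\|\leq2mns_0+\sum_{s\geq s_0}12n\dbar\,\kappa^{-s}\leq2mns_0+\frac{6\kappa n}{\kappa-1}.$$
This proves (W3), because $\log(2\dbar)\geq\log2$.
\end{proof}

\subsection{The local functions}
\label{sec:local}

Fix weights as in Lemma \ref{lem:weights}. For $z\in V$ and $p\in[0,1]$, define
\begin{align}
L_z(p)&=\sum_{s\geq0}f_s(z)\,\psi_s(p)+(1-f(z))\min\{3p,\,b(z)\},\label{eq:L}\\
U_z(p)&=\sum_{s\geq0}Pf_s(z)\,\psi_{s+1}(p)+(1-b(z))\min\{3p,\,f(z)\}.\label{eq:U}
\end{align}
The function $L_z$ describes the groups that leave $z$, and $U_z$ describes those that arrive. In each case the last term represents the groups that are being steered. Both functions vanish at $p=0$, and both equal $f(z)+b(z)-f(z)b(z)$ at $p=1$. The next lemma, which is the heart of the proof, fits a regular function between them.

\begin{lemma}\label{lem:local}
For each $z\in V$ there is a function $\Theta_z:[0,1]\to\R$ such that:
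\begin{enumerate}
\item $L_z\leq\Theta_z\leq U_z$;
\item $\Theta_z$ is $(12d(z)/m)$-regular, and $\Theta_z'\leq9$;
\item for every $p\in[0,1]$, either $\Theta_z'(p)\geq\frac17$ or $U_z(p)-\Theta_z(p)\geq(1-p)/d(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We fix $z$ and drop it from the notation. Write $\mu=m/d$ and
$$\Gamma(p)=\sum_{s\geq1}f_s\,\psi_s(p).$$
If $s\geq1$ and $f_s>0$, then $\kappa^s-1<6/b^*$ by (W1). Here $b^*\geq\mu$ and $b^*\geq c$, so in particular $\kappa^s\leq1+6/c\leq7/c$. Part 2 of Lemma \ref{lem:phi} now shows that
\begin{equation}\label{eq:Gamma}
\Gamma\text{ is }(12/\mu)\text{-regular}\qquad\text{and}\qquad\frac{c^2}7\leq\Gamma'\leq c+6.
\end{equation}
For $s\geq1$ put $r_s=Pf_{s-1}-f_s$. These numbers are non-negative, they sum to $r$, and
\begin{equation}\label{eq:U_split}
U(p)=\Gamma(p)+\sum_{s\geq1}r_s\,\psi_s(p)+(1-b)\min\{3p,f\}.
\end{equation}

\smallskip
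\textit{The case $f=1$.} We take $\Theta(p)=L(p)=\Gamma(p)+(1-c)p$. Since $\psi_s(p)\geq p$ and $r+1-b=1-c$, equation \eqref{eq:U_split} gives $U\geq\Theta$. By \eqref{eq:Gamma}, $\Theta$ is $(12/\mu)$-regular and $\frac17\leq\frac{c^2}7+1-c\leq\Theta'\leq7$. Thus all three claims hold.

\smallskip
\textit{The case $f<1$.} By (W2) we now have $f_0=\frac r2+\mu$. Set
$$w=1-f,\qquad\sigma=3(w+\mu),\qquad M=\mu+wb.$$
From $f=c+\frac r2+\mu$ and $b=c+r$ we obtain
\begin{equation}\label{eq:identities}
w+\mu=1-c-\frac r2=1-b+\frac r2\leq1,\qquad M=\frac r2+(1-b)f,
\end{equation}
and
\begin{equation}\label{eq:L_split}
L(p)=\Gamma(p)+\frac r2p+\mu p+w\min\{3p,b\}.
\end{equation}

We first bound $U$ from below. If $r_s>0$ then $\kappa^s-1>3/b^*$ by (W1). Applying part 3 of Lemma \ref{lem:phi} within \eqref{eq:U_split}, and then \eqref{eq:identities},
\begin{align*}
U(p)-\Gamma(p)-\frac r2p&\geq\frac r2\min\Big\{1,\frac{3p}{b^*}\Big\}+(1-b)f\min\Big\{1,\frac{3p}f\Big\}\\
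&\geq M\min\Big\{1,\frac{3p}{\max\{b,\mu,f\}}\Big\}.
\end{align*}
Using \eqref{eq:identities} and $b,f\leq1$, we have the three inequalities
$$M=\mu+wb\geq(w+\mu)b,\qquad M\geq\mu\geq(w+\mu)\mu,\qquad M\geq\Big(\frac r2+1-b\Big)f=(w+\mu)f.$$
Consequently,
\begin{equation}\label{eq:U_lower}
U(p)\geq\Gamma(p)+\frac r2p+\min\{\sigma p,M\}.
\end{equation}

We now round off the corner of $\min\{\sigma p,M\}$. Let $p_0=wb/\sigma$, so that $p_0\leq b/3$. Define $k$ by
\begin{equation}\label{eq:k}
\frac\mu2(1+k)=\sigma(1-p_0).
\end{equation}
The right hand side equals $\sigma-wb\geq3\mu$, so $k\geq5$. For $p\geq p_0$ write $u=(p-p_0)/(1-p_0)$, and note from \eqref{eq:k} that
\begin{equation}\label{eq:u}
0\leq u\leq p,\qquad\frac\mu2(1+k)u=\sigma p-wb.
\end{equation}
We define
$$S(p)=\begin{cases}\sigma p&\text{if }p\leq p_0,\\ wb+\frac\mu2\big(u+\phi_k(u)\big)&\text{if }p\geq p_0,\end{cases}
\qquad\qquad\Theta(p)=\Gamma(p)+\frac r2p+S(p).$$

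Let us check claim 2. By \eqref{eq:k}, the two pieces of $S$ have the same value and the same derivative at $p_0$. By part 2 of Lemma \ref{lem:phi}, $S$ is $\ell$-regular with
$$\ell=\frac{2(k-1)}{1-p_0}\leq\frac{4\sigma}\mu\leq\frac{12}\mu.$$
Together with \eqref{eq:Gamma}, this shows that $\Theta$ is $(12/\mu)$-regular. Moreover $\Theta'\leq c+6+\frac r2+\sigma\leq9$, because $\sigma=3(1-c-\frac r2)$.

We turn to claim 1. The function $S$ is concave and increasing, with $S(0)=0$, $S'(0)=\sigma$ and $S(1)=M$. Hence $S(p)\leq\min\{\sigma p,M\}$, and \eqref{eq:U_lower} gives $\Theta\leq U$. By \eqref{eq:L_split}, the inequality $L\leq\Theta$ amounts to
\begin{equation}\label{eq:S_lower}
S(p)\geq\mu p+w\min\{3p,b\}.
\end{equation}
The right hand side is linear on $[0,b/3]$ and on $[b/3,1]$, and it agrees with $S$ at $0$ and $1$. By concavity, we need only check \eqref{eq:S_lower} at $p=b/3$. At this point, \eqref{eq:u} reads $\frac12(1+k)u=b$, so $ku\leq2$. Part 4 of Lemma \ref{lem:phi} gives
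$$S(b/3)\geq wb+\frac\mu2\cdot\frac{(1+k)u}3=wb+\frac{\mu b}3,$$
as required.

Finally, we prove claim 3. Suppose first that $\sigma p\leq M$. Then either $p\leq p_0$, or else $ku\leq2$ by \eqref{eq:u}. In both cases $S'(p)\geq\sigma/9$, by part 4 of Lemma \ref{lem:phi} and \eqref{eq:k}. Using \eqref{eq:Gamma} and \eqref{eq:identities},
$$\Theta'(p)\geq\frac{c^2}7+\frac r2+\frac13\Big(1-c-\frac r2\Big)\geq\frac{c^2}7+\frac{1-c}3\geq\frac17,$$
where the last step holds because $1-c^2\leq2(1-c)$. Suppose instead that $\sigma p>M$. Then $p>p_0$, and \eqref{eq:U_lower} and \eqref{eq:u} give
$$U(p)-\Theta(p)\geq M-S(p)\geq\frac\mu2(1-u)\geq\frac{m}{2d}(1-p)\geq\frac{1-p}d.$$
This completes the proof.
\end{proof}

\subsection{The drift of the potential}
\label{sec:drift}

For $x\in[0,1]^V$ we define
\begin{equation}\label{eq:Phi}
\Phi(x)=\sum_{y\in V}d(y)\,\Theta_y\big(\psi_1(Px(y))\big).
\end{equation}
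By Lemma \ref{lem:local}, $0\leq\Theta_y\leq U_y(1)\leq f(y)+b(y)$. So (W3) gives
\begin{equation}\label{eq:range}
0\leq\Phi\leq2\|f\|\leq2K_2n\log(2\dbar).
\end{equation}
Selection multiplies odds by at least $\kappa^6$. We spend a factor $\kappa^2$ on the averaging stage, in Lemma \ref{lem:averaging}, and the remaining factor $\kappa^4$ on the sampling stage, using Lemma \ref{lem:sampling}.

\begin{lemma}\label{lem:averaging}
Let $A\subseteq V$ and $x(z)=\psi_2(p_A(z))$. Then $\Phi(x)\geq\Phi(\1_A)+\gamma\1_{\{A\text{ is active}\}}$.
\end{lemma}

\begin{proof}
Let $\Psi=\sum_zd(z)U_z(x(z))$. We will show that
\begin{equation}\label{eq:two_steps}
\Phi(x)\geq\Psi+\gamma\1_{\{\text{(A2) holds}\}},\qquad\Psi\geq\Phi(\1_A)+\gamma\1_{\{\text{(A1) holds}\}}.
\end{equation}

Fix $y\in V$ and write $\bar x=Px(y)$. Since $\psi_{s+1}$ is concave, $\psi_1(\bar x)\geq\bar x$ and $b=Pf$, we have
\begin{align}
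d(y)\,\psi_{s+1}(\bar x)&\geq\sum_{z\sim y}\psi_{s+1}(x(z)),\qquad s\geq0,\label{eq:jensen1}\\
d(y)\min\{3\psi_1(\bar x),\,b(y)\}&\geq\sum_{z\sim y}\min\{3x(z),\,f(z)\}.\label{eq:jensen2}
\end{align}
Multiply \eqref{eq:jensen1} by $f_s(y)$ and \eqref{eq:jensen2} by $1-f(y)$, and add the results. By \eqref{eq:L}, the left hand sides sum to $d(y)L_y(\psi_1(\bar x))$. Summing over $y$ and using $\Theta_y\geq L_y$, we obtain
\begin{equation}\label{eq:exchange}
\Phi(x)\geq\sum_{y\in V}\sum_{z\sim y}\Big[\sum_{s\geq0}f_s(y)\,\psi_{s+1}(x(z))+(1-f(y))\min\{3x(z),f(z)\}\Big]=\Psi.
\end{equation}
The equality follows from \eqref{eq:U}, on summing first over the neighbours $y$ of a fixed $z$.

Now suppose that (A2) holds, with vertex $z_0$. Then $x(z_0)=0$. Let $y$ be a neighbour of $z_0$ with $Pp_A(y)\geq\frac12$, so that $\bar x\geq\frac12$. Inequality \eqref{eq:jensen1} is the sum over $z\sim y$ of the tangent line bounds
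$$\psi_{s+1}(x(z))\leq\psi_{s+1}(\bar x)+\psi_{s+1}'(\bar x)\,(x(z)-\bar x).$$
By part 5 of Lemma \ref{lem:phi}, the bound for $z=z_0$ has slack
$$(1-\kappa^{-s-1})\,\psi_{s+1}(\bar x)^2\geq\tfrac14(1-\kappa^{-1})=:\eta.$$
The left hand side of \eqref{eq:jensen2} now equals $\sum_{z\sim y}f(z)$, so \eqref{eq:jensen2} has slack at least $f(z_0)$. By (W2), the contribution of $y$ to the slack in \eqref{eq:exchange} is therefore at least
$$\eta f(y)+(1-f(y))f(z_0)\geq\eta f(z_0)\geq\frac\eta{d(z_0)}.$$
There are at least $d(z_0)/2$ such vertices $y$, and $\eta/2\geq\gamma$. This proves the first half of \eqref{eq:two_steps}.

For the second half, fix $z$ and write $p=p_A(z)$, $p_1=\psi_1(p)$ and $p_2=\psi_2(p)$. The contribution of $z$ to $\Psi-\Phi(\1_A)$ is
\begin{equation}\label{eq:contribution}
d(z)\big[U_z(p_2)-\Theta_z(p_2)\big]+d(z)\big[\Theta_z(p_2)-\Theta_z(p_1)\big],
\end{equation}
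and both terms are non-negative. Suppose that $z\in N(A)$, so that $d(z)p\geq1$. We apply part 3 of Lemma \ref{lem:local} at the point $p_2$. If $\Theta_z'(p_2)\geq\frac17$ then, by concavity and part 6 of Lemma \ref{lem:phi}, the second term of \eqref{eq:contribution} is at least
$$\frac{d(z)}7(p_2-p_1)\geq\frac{\kappa-1}{7\kappa^2}\,d(z)p(1-p)\geq\frac{\kappa-1}{14}(1-p).$$
Otherwise, the first term is at least $1-p_2\geq(1-p)/\kappa^2\geq\frac12(1-p)$. In both cases \eqref{eq:contribution} is at least $4\gamma(1-p_A(z))$. Summing over $z\in N(A)$ proves the second half of \eqref{eq:two_steps}.
\end{proof}

\begin{lemma}\label{lem:sampling}
Let $k\geq1$ and let $F:[0,1]^V\to\R$ be continuously differentiable. Suppose that, for each $z\in V$, we have $0\leq\partial_zF(x)\leq k\,\partial_zF(x')$ whenever $x$ and $x'$ agree outside coordinate $z$. Let $x\in[0,1]^V$, and let $X\in\{0,1\}^V$ have independent coordinates with $\P[X(z)=1]\geq\phi_k(x(z))$. Then $\E[F(X)]\geq F(x)$.
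\end{lemma}

\begin{proof}
Let $g$ be $F$ regarded as a function of one coordinate, with the others held fixed. By hypothesis $\max g'\leq k\min g'$. So, for $a\in[0,1]$,
$$(1-a)\big(g(a)-g(0)\big)\leq a(1-a)\max g'\leq ka(1-a)\min g'\leq ka\big(g(1)-g(a)\big).$$
This rearranges to $g(a)\leq(1-\phi_k(a))g(0)+\phi_k(a)g(1)$. Since $g(1)\geq g(0)$, replacing $x(z)$ by $X(z)$ cannot decrease the expectation of $F$, whatever the values of the other coordinates. By independence, we may make these replacements one at a time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:potential}]
We take $\Phi$ from \eqref{eq:Phi}, which by \eqref{eq:range} has the required range with $K_1=2K_2$. For $z\in V$,
$$\partial_z\Phi(x)=\sum_{y\sim z}\Theta_y'\big(\psi_1(Px(y))\big)\,\psi_1'(Px(y)).$$
Let $x(z)$ vary over $[0,1]$, with the other coordinates fixed, and consider $y\sim z$. Since $G$ has no multiple edges, $Px(y)$ varies by $1/d(y)$. We have $\kappa^{-1}\leq\psi_1'\leq\kappa$, so $\psi_1(Px(y))$ varies by at most $\kappa/d(y)$. By part 2 of Lemma \ref{lem:local}, the first factor of each summand therefore changes by a ratio of at most $e^{12\kappa/m}=\kappa$. The second factor changes by a ratio of at most $\kappa^2$. Moreover, $0\leq\partial_z\Phi\leq9\kappa\Delta$, so $e^{-\theta\Phi}$ changes by a ratio of at most $e^{9\kappa\Delta\theta}=\kappa$.

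It follows that $F=-e^{-\theta\Phi}$, for which $\partial_zF=\theta e^{-\theta\Phi}\,\partial_z\Phi$, satisfies the hypothesis of Lemma \ref{lem:sampling} with $k=\kappa^4$. Take $x(z)=\psi_2(p_A(z))$, so that $\phi_k(x(z))=\psi_6(p_A(z))$, and take $X=\1_{A'}$. We obtain
$$\E\big[e^{-\theta\Phi(\1_{A'})}\big]\leq e^{-\theta\Phi(x)},$$
and the proposition follows from Lemma \ref{lem:averaging}.
\end{proof}

This completes the proof of Theorem \ref{thm:takeover}, and hence also of Theorem \ref{thm:cover}.

\section{Many fitness values and removal of the source}
\label{sec:extension}

The source played no part in Proposition \ref{prop:potential}, so the argument also applies to choice by fitness in its unforced form. Give each vertex an arbitrary real fitness at time $0$. In each generation, let every vertex take a new sample and adopt the largest fitness that its sampled neighbours had in the previous generation. Let $T^*$ be the first time at which all vertices have the same fitness. On a bipartite graph the two classes may swap values for ever, so we exclude that case.

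\begin{theorem}\label{thm:fixation}
If $G$ is not bipartite then, for any initial fitnesses and all $\alpha\geq0$,
$$\P\big[T^*>K_0\big(n\log(2\dbar)+\Delta(\log n+\alpha)\big)\big]\leq2e^{-\alpha}.$$
In particular $\E[T^*]=\mc{O}(n\log n)$.
\end{theorem}

\begin{proof}
As in \cite{FreemanJordan2018}, we reduce to two types by means of a threshold. Let $a$ be one of the initial fitnesses, and let $A_t$ be the set of vertices with fitness at least $a$ at time $t$. Then $A_t=\{z:\mc{P}_{z,t}\cap A_{t-1}\neq\emptyset\}$. Hence \eqref{eq:selection} holds at every vertex, and both $\emptyset$ and $V$ are absorbing.

We claim that Proposition \ref{prop:active} holds for this process, with `equal to $V$' replaced by `equal to $\emptyset$ or $V$'. We may assume that $A_t\neq\emptyset$, and we repeat its proof with $B_{i+1}=N(B_i)$. As before, if none of $B_1,B_2,B_3$ is active then $B_4=B_2$. Thus $B_2$ is non-empty and closed under walks of length two. In a connected non-bipartite graph, any two vertices are joined by a walk of even length, so $B_2=V$. This proves the claim.

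The proof of Theorem \ref{thm:takeover} now applies unchanged to the first time at which $A_t\in\{\emptyset,V\}$. There are at most $n$ thresholds $a$, and $T^*$ is the largest of the corresponding absorption times. A union bound completes the proof.
\end{proof}

The same absorption bound holds for the two-type Wright-Fisher model on a non-bipartite graph, in which each vertex copies a neighbour chosen with probability proportional to fitness. If the two fitnesses have ratio at least $1+\rho$, then a vertex $z$ becomes fit with probability at least $\phi_{1+\rho}(p_A(z))$, and with probability zero if $p_A(z)=0$. Together with independence between vertices, these are the only features of the dynamics that were used.

\appendix

\section{Appendix}
\label{app:phi}

We prove Lemma \ref{lem:phi}. The composition rule holds because $\phi_k$ fixes $0$ and $1$ and multiplies odds by $k$. Write $D_k=1+(k-1)p$, so that $1\leq D_k\leq k$. Direct calculation gives
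\begin{equation}\label{eq:phi_identities}
1-\phi_k(p)=\frac{1-p}{D_k},\qquad\phi_k'(p)=\frac k{D_k^2},\qquad\phi_l(p)-\phi_k(p)=\frac{(l-k)p(1-p)}{D_kD_l}.
\end{equation}
Since $\phi_1(p)=p$, these identities give parts 1 and 6, as well as the bounds on $\phi_k'$ in part 2. For $p\leq q$ we have
$$1\leq\frac{\phi_k'(p)}{\phi_k'(q)}=\Big(\frac{1+(k-1)q}{1+(k-1)p}\Big)^2\leq\big(1+(k-1)(q-p)\big)^2\leq e^{2(k-1)(q-p)},$$
which proves the rest of part 2.

For part 3, if $(k-1)p\leq1$ then $D_k\leq2$, so $\phi_k(p)\geq\frac12kp=\frac12p+\frac12(k-1)p$. If $(k-1)p\geq1$ then $D_k\geq2$, and \eqref{eq:phi_identities} gives $\phi_k(p)\geq\frac12p+\frac12$. Part 4 holds because $kp\leq2$ implies $D_k\leq3$. Lastly,
$$\phi_k(p)-p\,\phi_k'(p)=\frac{kp(D_k-1)}{D_k^2}=\frac{k-1}k\,\phi_k(p)^2,$$
which is part 5.

\end{document}
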